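\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\s}{\mathrm s}
\newcommand{\id}{\mathrm i}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spin-orbit coupling in a driven-dissipative quantum fluid of light generates stable vortices of any prescribed charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a circular polariton pillar with TE-TM spin-orbit coupling (SOC) converts a $\sigma_+$ cw pump without orbital angular momentum into a vortex of any prescribed charge $M$. Neither disorder nor turbulence is needed. The laser frequency selects $M$, and reversing the pump helicity reverses the sign. The result concerns the full two-dimensional driven-dissipative Gross-Pitaevskii equation when the linewidth and the interaction energy are small compared with the level spacing. It holds for any real radial pump profile, for all but countably many SOC strengths, and at any fixed ratio of pump power to threshold above one. An open dense set of initial states of bounded energy converges to one rigidly rotating state, unique up to rotation. Its first red-shifted $\sigma_-$ line has winding number exactly $M$. For weak SOC and a parabolic pump, this line carries almost all of the $\sigma_-$ light. The state tolerates weak pump disorder and can be detected with time-integrated measurements.
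\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices carry the angular momentum of a quantum fluid. In the fluid of exciton-polaritons formed in a microcavity, they also transfer it to the emitted light~\cite{Carusotto}. A stable polariton vortex of high charge is therefore both a nonequilibrium state of matter and a source of twisted beams.

The rotation is usually supplied from outside, by the phase of a resonant laser~\cite{Boulier}, a chiral pump pattern~\cite{Dall}, or a moving potential~\cite{Gnusov}. It can also come from the spin of the pump through the TE-TM SOC~\cite{Kavokin}. Linear spin conversion gives two units of winding~\cite{Liew}, and spin-polarized pumping can select chiral modes of unit charge~\cite{Zambon,Real,Osipov}. Higher charges appear in parametric instabilities. Luk \emph{et al.}~\cite{Luk} found numerically that four-wave mixing in a pillar pumped without angular momentum creates the pairs $\pm2$ or $\pm4$, which form stationary petal patterns. They proposed the generation of such modes on demand as a goal. Parametrically driven vortex rings have also been predicted, with two degenerate senses of rotation~\cite{Hamp}.

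Koniakhin, Malpuech, Solnyshkov and Nalitov~\cite{KMSN} combined the parametric instability with the SOC. In their simulation of a large pillar under a rough $\sigma_+$ pump, the $\sigma_-$ component becomes turbulent and develops a circulating current. About 1500 vortices remain, with an excess of about 75 of one sign. The selection of this state is explained by a qualitative argument based on the imbalance of the vortex gas.

In this work, we show that the same equation produces a single coherent state of arbitrarily high charge, and we prove that it is selected. We consider a pillar whose modes are spectrally resolved. Two pump polaritons then scatter into a signal and an idler with opposite angular momenta. The SOC allows this process and detunes the process of opposite chirality. The proof has three parts. First, we show that the levels of the pillar obey no accidental rational relations, so that only one pair of modes is amplified. Second, we determine the long-time dynamics of the resonant equation. Third, we transfer the result to the full equation for all times. No truncation to finitely many modes is assumed.

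\section{Spin conversion and pillar modes with the TE-TM SOC}

We use the model of Ref.~\cite{KMSN} with a hard wall at the pillar radius $R$. Lengths are measured in $R$ and energies in $\hbar^2/2m_pR^2$, where $m_p$ is the polariton mass. The repulsive interaction constant is absorbed in the field. In the frame of the laser, the spinor $\psi=(\psi_+,\psi_-)$ vanishes at $r=1$ and obeys
\begin{equation}
i\partial_t\psi=(\hat H-\delta-i\Gamma)\psi+
\begin{pmatrix}|\psi_+|^2\psi_+\\ |\psi_-|^2\psi_-\end{pmatrix}+P,
\qquad
\hat H=\begin{pmatrix}-\nabla^2&\beta\partial_+^2\\ \beta\partial_-^2&-\nabla^2\end{pmatrix}.
\label{GPE}
\end{equation}
Here $\partial_\pm=\partial_x\pm i\partial_y$, $\delta$ is the laser detuning, $\Gamma$ is the damping and $P$ is the pump. The two branches have energies $(1\pm\beta)k^2$. The sign of $\beta$ is removed by $\psi_-\to-\psi_-$, so we take $0<\beta<1$.

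We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. The energy norm is $\|u\|_1^2=\langle u,\hat Hu\rangle\ge(1-\beta)\|\nabla u\|^2$. Equation~\eqref{GPE} generates a continuous flow on $\DD=H^2\cap H_0^1$, forward and backward in time. This follows from the argument of Brezis and Gallou\"et~\cite{BG}, which needs only elliptic regularity and an energy bound on finite time intervals, provided by Eq.~\eqref{energy} below.

The operator $\Lambda=\mathrm{diag}(-i\partial_\theta,\,-i\partial_\theta+2)$ commutes with $\hat H$ and generates a symmetry of the interaction. Let $L_\pm$ and $N_\pm$ be the orbital angular momenta and populations of the components. Differentiating $\langle\psi,\Lambda\psi\rangle$ gives
\begin{equation}
\Big(\frac{d}{dt}+2\Gamma\Big)(L_++L_-+2N_-)=2\,\mathrm{Im}\langle\psi,\Lambda P\rangle .
\label{balance}
\end{equation}
A rough pump can exert a torque. A radial $\sigma_+$ pump cannot, and then $L_++L_-+2N_-\to0$ in every regime, turbulent or not. A high charge must therefore be compensated by a counter-rotating part of the field, from which it can be separated by polarization or frequency.

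We label the modes of $\hat H$ by the eigenvalue $l$ of $\Lambda$ and put $n=|l-1|$. The positive zeros of $J_n$ are denoted by $z_{n,k}$. For $n=0$ the energies are $(1\pm\beta)z_{1,k}^2$. For $n\ge1$, each level $E_{n,k}$ contains two modes related by time reversal,
\[
\big(b\,e^{i(n+1)\theta},\;a\,e^{i(n-1)\theta}\big),\qquad
\big(a\,e^{-i(n-1)\theta},\;b\,e^{-i(n+1)\theta}\big).
\]
With $E=(1+\beta)p^2=(1-\beta)q^2$, the radial functions are
\[
a=c_1J_{n-1}(pr)-c_2J_{n-1}(qr),\qquad b=c_1J_{n+1}(pr)+c_2J_{n+1}(qr).
\]
The wall imposes
\begin{equation}
J_{n+1}(p)J_{n-1}(q)+J_{n+1}(q)J_{n-1}(p)=0 .
\label{secular}
\end{equation}
This is the known secular equation of a clamped elastic disk~\cite{Capoferri}. Since $J_{n-1}$ and $J_{n+1}$ have no common positive zero, each root gives one mode at each of the two values of $l$. The levels and modes are therefore analytic in $\beta$~\cite{Kato}. We use standard properties of Bessel functions~\cite{Watson}, and one deeper result: $J_n'$ and $J_{n'}'$ have no common positive zero for distinct integers $n,n'\ge0$. It was deduced from Siegel's theorem by Ashu, and a proof is given in Ref.~\cite{HS}.

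\begin{lemma}\label{indep}
The functions $1$, $\beta$ and $E_{n,k}(\beta)$, with $n,k\ge1$, are linearly independent on $0<\beta<1$.
\end{lemma}

\begin{proof}
Put $x=p/q$, so that $x^2=(1-\beta)/(1+\beta)$. Dividing a finite linear relation by $1-\beta$ gives
\begin{equation}
\sum\gamma_{n,k}\,q_{n,k}^2(x)=\gamma_0+\gamma_1x^{-2}.
\label{relation}
\end{equation}
We continue it to large complex $x$, where different levels oscillate with different periods.

The left side of Eq.~\eqref{secular}, divided by $p^{n-1}q^{n+1}$, is entire in $q^2$ and $x^2$. At $x=0$ it is proportional to $J_{n+1}(q)/q^{n+1}$. Hence $q_{n,k}$ is analytic in $x^2$ near zero, with $q_{n,k}(0)=z_{n+1,k}$, and $\gamma_1=0$.

By the recurrence relations, Eq.~\eqref{secular} reads $Y(p)Y(q)=n^2$, where $Y(q)=qJ_n'(q)/J_n(q)$. For $x=is$ with $s>0$, it becomes $Y(q)Z(y)=n^2$, where $y=sq$ and $Z(y)=yI_n'(y)/I_n(y)$. These functions satisfy
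\[
qY'=n^2-q^2-Y^2,\qquad yZ'=n^2+y^2-Z^2 .
\]
The function $Z$ increases from $n$ to infinity. Also $Z>\kappa_0y$ with $\kappa_0=n/(n+1)$. Indeed, at a first point of equality we would have $yZ'\le \kappa_0y$, whereas
$yZ'=n^2+(1-\kappa_0^2)y^2\ge2\kappa_0\sqrt{2n+1}\,y$.

Let $z'$ be the first zero of $J_n'$ after $z_{n+1,k}$. On $[z_{n+1,k},z']$ the function $Y$ decreases from $n$ to $0$, so the equation has a root there. At any such root,
\[
q\,\partial_q\ln(YZ)=-q^2Z/n^2+y^2/Z<0,
\]
because $q>n+1$ implies $qZ>ny$. The root is thus unique and simple. It continues $q_{n,k}$ along the whole positive imaginary axis and tends to $z'$ as $s\to\infty$.

Now take $\mathrm{Re}\,x\ge0$ and $\mathrm{Im}\,x\ge h$, with $h$ large, and write $q=z'+\Phi/x$. Hankel's expansion gives $1/Y(p)=-p^{-1}\cot(p-\theta_n)+O(p^{-2})$, with $\theta_n=n\pi/2+\pi/4$. Expanding $Y(q)$ about $z'$, we obtain
\[
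\Phi=c\cot(z'x+\Phi-\theta_n)+O(1/x),\qquad c=\frac{n^2}{z'^2-n^2}>0 .
\]
For large $h$, the right side is a holomorphic contraction of the disk $|\Phi+ic|\le1$. Its fixed point continues the root on the imaginary axis, for which $\Phi\to-ic$. Up to $O(1/x)$, this fixed point is a convergent power series in $e^{2iz'x}$,
\[
\Phi_0=-ic-2ic\,e^{2c-2i\theta_n}e^{2iz'x}+\dots
\]
Therefore $q_{n,k}^2=z'^2+2z'\Phi_0/x+O(x^{-2})$. Equation~\eqref{relation} then forces $\sum\gamma_{n,k}z'\Phi_0\to0$ as $\mathrm{Re}\,x\to\infty$ along $\mathrm{Im}\,x=h$.

The numbers $z'$ of different levels are distinct. Suppose that some $\gamma_{n,k}\ne0$, and let $z'_{\min}$ be the smallest $z'$ among these terms. Multiply the sum by $e^{-2iz'_{\min}x}$ and average along the line. Exactly one term survives, and it is nonzero. This is a contradiction.
\end{proof}

A nonzero analytic function has at most countably many zeros, and there are countably many rational combinations of levels. The following property thus holds for all but countably many $\beta$.

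\medskip\noindent
\textbf{(R)} \emph{If a finite rational combination of levels vanishes, the coefficient of every level with $n\ge1$ vanishes. The levels with $n=0$ are nondegenerate.}
\medskip

We also need the shape of the lowest mode at each $n$.

\begin{lemma}\label{lowest}
The lowest mode with a given $n\ge1$ has $p<z_{n-1,1}<q<z_{n+1,1}$. For small $\beta$, it can be chosen with $a>0>b$ on $0<r<1$. When it is normalized,
\begin{equation}
\|b\|^2\le\frac{\beta\,z_{n-1,1}^2}{4n(1-\beta)} .
\label{purity}
\end{equation}
\end{lemma}

\begin{proof}
Recall that $z_{n-1,1}<z_{n+1,1}<z_{n-1,2}$. The left side of Eq.~\eqref{secular} is positive for $q\le z_{n-1,1}$ and negative at $q=z_{n+1,1}$. This locates $q$. Then $J_{n-1}(q)<0$, and Eq.~\eqref{secular} gives $J_{n-1}(p)>0$, which locates $p$.

Choose $c_1=1/J_{n-1}(p)$ and $c_2=1/J_{n-1}(q)$. Then $b$ is a positive multiple of
\[
\frac{J_{n+1}(pr)}{J_{n+1}(p)}-\frac{J_{n+1}(qr)}{J_{n+1}(q)} .
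\]
This is negative, since the product formula shows that $J_{n+1}(qr)/J_{n+1}(pr)$ decreases with $r$. The function $a$ is a positive multiple of a convex combination of $J_{n-1}(pr)$ and $J_{n-1}(qr)$. As $\beta\to0$, this combination divided by $r^{n-1}$ tends to $J_{n-1}(z_{n-1,1}r)/r^{n-1}$ in $C^1[0,1]$. The limit is positive apart from a simple zero at $r=1$. Since $a(1)=0$, we have $a>0$ for small $\beta$.

Finally, a trial function with $b=0$ gives $E\le z_{n-1,1}^2$. The centrifugal term gives $E\ge(1-\beta)(z_{n-1,1}^2+4n\|b\|^2)$. Together they prove Eq.~\eqref{purity}.
\end{proof}

\section{Parametric instability}

We now fix the desired charge $M\ge0$ and put $m=M+2$. The signal is the lowest mode with $l=m$, and the idler is the lowest mode with $l=-m$:
\begin{equation}
\varphi_\s=\big(b_\s e^{i(M+2)\theta},\;a_\s e^{iM\theta}\big),\qquad
\varphi_\id=\big(a_\id e^{-i(M+2)\theta},\;b_\id e^{-i(M+4)\theta}\big).
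\label{pair}
\end{equation}
All modes are normalized. These two have $n=m-1$ and $n=m+1$, and Lemma~\ref{lowest} gives $E_\s<E_\id$. Put
\[
\delta_0=\tfrac12(E_\s+E_\id),\qquad \nu=\tfrac12(E_\id-E_\s),\qquad \LL=\hat H-\delta_0 .
\]
By (R), $\LL$ is invertible. We tune the laser close to $\delta_0$ and use the linewidth as the small parameter:
\begin{equation}
\Gamma=\eps,\qquad \delta=\delta_0+\eps\Delta,\qquad P=\sqrt\eps\,(S(r),0),\qquad \psi=\sqrt\eps\,(f+u).
\label{scaling}
\end{equation}
The pump profile $S\in L^2$ is real and nonzero. The linear response $f=-\LL^{-1}(S,0)$ has the form $(f_+(r),f_-(r)e^{-2i\theta})$, with real $f_\pm$. Equation~\eqref{GPE} becomes, exactly,
\begin{equation}
\dot u=-i\LL u+\eps F(u),\qquad F(u)=-\Psi-i\frac{\partial U}{\partial\Psi^*},\qquad
U=\frac12\sum_\sigma\int|\Psi_\sigma|^4-\Delta\|\Psi\|^2,
\label{ueq}
\end{equation}
where $\Psi=f+u$. The amplitude for the scattering of two pump polaritons into the pair is
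\begin{equation}
\kappa=2\pi\int_0^1\big(f_+^2\,b_\s a_\id+f_-^2\,a_\s b_\id\big)\,r\,dr .
\label{kappa}
\end{equation}

For a given $S$, $\kappa$ is meromorphic in $\beta$. For small $\beta$, Lemma~\ref{lowest} shows that the integrand has one sign and is not identically zero. Hence $\kappa\ne0$ for all but countably many $\beta$. The same argument applies to the parabolic pump
\begin{equation}
S=S_0\big[\delta_0(1-r^2)-4\big],\qquad f=S_0\,(1-r^2,\;0),
\label{dark}
\end{equation}
which undergoes no linear spin conversion because $\partial_-^2r^2=0$. We call $\beta$ \emph{regular} if (R) holds and $\kappa\ne0$ for every $M$. For each pump shape, only countably many $\beta$ are not regular. We change the sign of $\varphi_\id$ if necessary to make $\kappa>0$.

The slow amplitude $A=e^{i\LL t}u$ evolves on the time scale $\tau=\eps t$. Let $\bar U(A)$ be the time average of $U(f+e^{-i\LL t}A)-U(f)$. The averaged equation is
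\begin{equation}
\frac{dA}{d\tau}=-A-i\frac{\partial\bar U}{\partial A^*}.
\label{avg}
\end{equation}
Its relation to Eq.~\eqref{ueq} is proved in the next section. We work in the domain $X$ of $\hat H^{1/3}$. The group $e^{-i\LL t}$ is unitary on $X$, and $H_0^1\subset X\subset L^6$, the first embedding being compact. Thus $F$ and its average are Lipschitz from bounded sets of $X$ to $L^2$. Identities proved for finite sums of modes extend to $X$ by continuity.

On the plane spanned by $\varphi_\s$ and $\varphi_\id$, Eq.~\eqref{avg} is the familiar Kerr parametric oscillator~\cite{Matsko}:
\begin{equation}
\begin{aligned}
i\,dA_\s/d\tau&=\big(\chi_\s-\Delta-i+g_{\s\s}|A_\s|^2+2g_{\s\id}|A_\id|^2\big)A_\s+\kappa A_\id^*,\\
i\,dA_\id/d\tau&=\big(\chi_\id-\Delta-i+g_{\id\id}|A_\id|^2+2g_{\s\id}|A_\s|^2\big)A_\id+\kappa A_\s^*.
\end{aligned}
\label{two}
\end{equation}
The coefficients are $\chi_\alpha=2\sum_\sigma\int|f_\sigma\varphi_{\alpha\sigma}|^2$ and $g_{\alpha\gamma}=\sum_\sigma\int|\varphi_{\alpha\sigma}\varphi_{\gamma\sigma}|^2$. Define
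\[
D=\chi_\s+\chi_\id-2\Delta,\qquad G=g_{\s\s}+g_{\id\id}+4g_{\s\id}>0 .
\]
The growth rates at $A=0$ are the real parts of $-1\pm\sqrt{\kappa^2-D^2/4}$. From now on we assume that the pump is above threshold,
\begin{equation}
\kappa^2>1+D^2/4 .
\label{threshold}
\end{equation}
This can always be achieved at regular $\beta$, since $\kappa$ is proportional to the pump power and $D$ is set by the laser frequency.

\begin{lemma}\label{slow}
Let $\beta$ be regular and let Eq.~\eqref{threshold} hold.

(a) Solutions of Eq.~\eqref{avg} with $\|A(0)\|_1\le\rho$ obey $\|A(\tau)\|^2\le C_0+C(\rho)e^{-\tau}$, with $C_0$ independent of $\rho$.

(b) Equation~\eqref{two} has an invariant circle $\CC$, on which $A_\s A_\id$ is constant and
\begin{equation}
|A_\s|^2=|A_\id|^2=I_*=\frac{2\sqrt{\kappa^2-1}-D}{G}.
\label{Istar}
\end{equation}
The three eigenvalues of Eq.~\eqref{two} transverse to $\CC$ have negative real parts. A solution of Eq.~\eqref{avg} that starts on $\CC$ stays on it.

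(c) A solution of Eq.~\eqref{avg} that is bounded for $\tau\le0$ contains only the signal and the idler, with $|A_\s|=|A_\id|$. It is zero, or lies on $\CC$, or tends to $0$ as $\tau\to-\infty$ and to $\CC$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
A monomial of the interaction survives averaging only if $E_1+E_2=E_3+E_4$ and $l_1+l_2=l_3+l_4$. A factor $f$ counts as a mode with energy $(E_\s+E_\id)/2$ and $l=0$. By (R), the number of factors $f$ is even. Apart from a constant, three cases remain.

If there is one $f$ on each side, the other two modes coincide. If there are two on one side, the other modes belong to the levels $E_\s$ and $E_\id$. Their values of $l$ lie in $\{m,2-m\}$ and $\{-m,2+m\}$, and only the pair $(\varphi_\s,\varphi_\id)$ has total $l=0$. If there is no $f$, every level with $n\ge1$ occurs equally often on both sides, and hence so does the class $n=0$.

It follows that $\bar U=\bar U_2+\bar U_4$ has only quadratic and quartic terms. They satisfy $|\bar U_2|\le C\|A\|^2$ and, by the Cauchy-Schwarz inequality, $\bar U_4\ge\|A\|^4/4\pi$. Since $d\bar U/d\tau=-2\bar U_2-4\bar U_4\le-2\bar U$, part (a) follows.

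It also follows that the population of each level with $n\ge1$ other than $E_\s,E_\id$ is proportional to $e^{-2\tau}$. So is the total population with $n=0$. These populations vanish if they vanish initially, or if the solution is bounded in the past. Only the signal, the idler and their time-reversed partners then remain, with $l-1=\pm(m-1)$ or $\pm(m+1)$. Conservation of $l$ forces every monomial without $f$ to contain the same modes on both sides. The populations of the two partners are therefore also proportional to $e^{-2\tau}$. When they vanish we obtain Eq.~\eqref{two}, in which $|A_\s|^2-|A_\id|^2$ obeys the same law.

For $|A_\s|=|A_\id|$, write $A_\s A_\id=\zeta^2$. Then
\[
d\zeta/d\tau=-\zeta-\tfrac i2\big(D+G|\zeta|^2\big)\zeta-i\kappa\zeta^* .
\]
The origin is a saddle. Other equilibria require $(D+G|\zeta|^2)^2=4(\kappa^2-1)$. Under Eq.~\eqref{threshold} there are exactly two, $\pm\zeta_*$, with $|\zeta_*|^2=I_*$. Their Jacobian has trace $-2$ and determinant $GI_*(D+GI_*)>0$. Together with the eigenvalue $-2$ of the population difference, this proves (b).

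The planar flow has divergence $-2$, so it has no periodic orbits or closed loops of trajectories. By the Poincar\'e-Bendixson theorem, a bounded nonconstant trajectory connects two different equilibria. It cannot start at a sink, so it runs from $0$ to $\pm\zeta_*$. This proves (c).
\end{proof}

\section{Formation of the high angular momentum state}

We can now state the result for the full equation. Let $v_0$ be the point of $\CC$ with $A_\s>0$.

\begin{theorem}\label{main}
Let $\beta$ be regular, let $M\ge0$ be any integer, and let Eq.~\eqref{threshold} hold. For every $\rho>0$ there is $\eps_0>0$ such that Eq.~\eqref{ueq} has the following properties for $0<\eps<\eps_0$.

(i) There is a stationary solution $u_0=O(\eps)$ with $\Lambda u_0=0$. There is also a rigidly rotating solution $e^{-i\Omega t\Lambda}v_*$, with $v_*=v_0+O(\eps)$ in $H^2$ and $\Omega=-\nu/m+O(\eps)$. The field $v_*$ contains only values of $l$ that are multiples of $m$.

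(ii) The rotating solution is asymptotically stable in the energy norm, up to rotation. Every solution with $u(0)\in\DD$ and $\|u(0)\|_1<\rho$ converges exponentially in this norm, either to $u_0$ or to a rotated copy of the rotating solution.

(iii) The initial states that converge to a rotating solution form an open dense subset of this ball, in the topology of $\DD$.
\end{theorem}

For $\rho>\|f\|_1$ the ball contains the empty cavity, $u=-f$. Switching on the laser in the presence of a generic, arbitrarily small initial perturbation therefore produces the rotating state.

The proof takes five steps. The first uses resonant averaging, as developed for such equations in Ref.~\cite{HKM}, and the second uses the energy-equation method~\cite{Ball}. The constants $c,C>0$ are independent of $\eps$.

\medskip\noindent
\emph{Step 1. The solution stays bounded.}
Consider solutions with $\eps\to0$ that are bounded in $\|\cdot\|_1$ on an interval of slow time. Their amplitudes obey $dA/d\tau=e^{i\LL\tau/\eps}F(e^{-i\LL\tau/\eps}A)$, so the derivatives are bounded in $L^2$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly in $X$.

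The limit solves Eq.~\eqref{avg}. To see this, approximate it uniformly in $X$ by a piecewise constant function with finitely many modes. The resulting error in the integral equation is small uniformly in $\eps$, by the Lipschitz bound on $F$. For the approximation, each component of the integrand is a trigonometric polynomial in $\tau/\eps$ and can be replaced by its mean in the limit.

The energy $K=\langle u,\LL u\rangle+\eps U$ satisfies
\begin{equation}
\dot K=-2\eps K-2\eps\,\mathrm{Re}\langle u,\LL f\rangle-\eps^2\sum_\sigma\int|\Psi_\sigma|^4 .
\label{energy}
\end{equation}
Since $\LL u=i\dot u-i\eps F$, the middle term is the derivative of a quantity of order $\eps$, up to $O(\eps^2)$. As long as $\|u\|_1$ stays bounded, we therefore have, uniformly in time,
\begin{equation}
\langle u,\LL u\rangle(t)=e^{-2\eps t}\langle u,\LL u\rangle(0)+O(\eps).
\label{kinetic}
\end{equation}
Combine this with Lemma~\ref{slow}(a) and the identity $\|u\|_1^2=\langle u,\LL u\rangle+\delta_0\|u\|^2$. On a fixed slow interval, up to the first time at which $\|u\|_1$ reaches a given bound $B$, we get
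\[
\|u\|_1^2\le\delta_0C_0+C'(\rho)e^{-\tau}+o(1)\qquad(\eps\to0),
\]
uniformly for $\|u(0)\|_1\le\rho$. We may enlarge $\rho$ so that $\rho^2>\delta_0C_0+2$. Choose $B^2=\delta_0C_0+C'(\rho)+2$, and choose $T$ with $C'(\rho)e^{-T}<1$. For small $\eps$, the solution does not reach $B$ before $\tau=T$, and it is back in the initial ball at $\tau=T$. By iteration, $\|u(t)\|_1<B$ for all $t\ge0$.

\medskip\noindent
\emph{Step 2. The solution approaches $\CC$ or $0$.}
Fix $\eta>0$. We claim that for small $\eps$, each solution from the ball either comes within $\eta$ of $\CC$, or stays within $\eta$ of $0$ at all late times. Distances are measured in $\|\cdot\|_1$.

If not, there are $\eps_j\to0$, solutions $u_j$ that never come within $\eta$ of $\CC$, and times $t_j\ge j/\eps_j$ with $\|u_j(t_j)\|_1\ge\eta$. Move the origin of time to $t_j$. Step 1 gives a limit $A$ that solves Eq.~\eqref{avg} and is bounded for all real $\tau$. By Lemma~\ref{slow}(c),
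\[
\langle A,\LL A\rangle=\nu\big(|A_\id|^2-|A_\s|^2\big)=0 .
\]
By Eq.~\eqref{kinetic}, $\langle u_j,\LL u_j\rangle\to0$ as well. The energy norms thus converge, and the weak convergence in $H_0^1$ is strong at each $\tau$. Hence $A(0)\neq0$. Since $e^{-i\LL t}$ preserves $\CC$ and the energy norm, $A(\tau)$ stays at distance at least $\eta$ from $\CC$. This contradicts Lemma~\ref{slow}(c).

\medskip\noindent
\emph{Step 3. The exact states.}
Put $\Omega_0=-\nu/m$ and $\LL_0=\LL-\Omega_0\Lambda$. The eigenvalues of $\LL_0$ are
\[
\mu_\alpha=E_\alpha-\tfrac12(1+l_\alpha/m)E_\s-\tfrac12(1-l_\alpha/m)E_\id .
\]
Since $|l_\alpha|\le C\sqrt{E_\alpha}$, all but finitely many obey $\mu_\alpha\ge E_\alpha/2$. By (R), a relation $\mu_\alpha=-\mu_\gamma$, or $\mu_\alpha=\mu_\gamma$ with $\alpha\ne\gamma$, requires both modes to lie in the levels $E_\s,E_\id$. The four modes in these levels have
\[
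\mu=0,\quad 0,\quad -2\nu(1-1/m),\quad 2\nu(1+1/m).
\]
Thus the signal and the idler span the kernel of $\LL_0$, and no other mode takes part in such a relation.

A rotating solution with $\Omega=\Omega_0+\eps\omega$ must satisfy $\LL_0v=\eps[\omega\Lambda v-iF(v)]$. For small $\eps$, the implicit function theorem solves the part orthogonal to the kernel, giving a correction $O(\eps)$ in $\DD$. Divide the remaining part by $\eps$. At $\eps=0$, conservation of $l$ reduces it to the equation for a uniformly rotating solution of Eq.~\eqref{two}.

We fix the rotation angle by requiring $v_\s>0$. This leaves four real equations for $v_\s$, $v_\id$ and $\omega$. Their Jacobian at $v_0$ is invertible by Lemma~\ref{slow}(b), which gives $v_*$. Local uniqueness implies $e^{2\pi i\Lambda/m}v_*=v_*$, so only multiples of $m$ occur. Solving $\LL u_0=-i\eps F(u_0)$ in the subspace $l=0$ gives $u_0$. This proves (i).

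\medskip\noindent
\emph{Step 4. Stability of the rotating state.}
We need a basin whose size does not shrink with $\eps$. Near $\CC$, write $u=e^{-i\vartheta(t)\Lambda}(v_*+w)$, choosing $\vartheta$ so that $\mathrm{Im}\,w_\s=0$. Put $\xi=\dot\vartheta-\Omega$ and $\Psi_*=f+v_*$, and define
\[
\EE(w)=\langle w,(\LL-\Omega\Lambda)w\rangle+\eps\big[U(\Psi_*+w)-U(\Psi_*)-dU(\Psi_*)w\big].
\]
The equation of motion is
\begin{equation}
\dot w=-i\frac{\partial\EE}{\partial w^*}-\eps w+i\xi\Lambda(v_*+w).
\label{weq}
\end{equation}
The condition $\mathrm{Im}\,\dot w_\s=0$ determines $\xi$ and gives $\xi=O(\eps\|w\|_1)$.

The first term in Eq.~\eqref{weq} conserves $\EE$. The second contributes $-2\eps\EE+O(\eps^2\|w\|_1^2)$ to $\dot\EE$. The third contributes $O(\eps|\xi|\|w\|_1)$, because $\Lambda$ commutes with $\LL$ and $(\LL-\Omega\Lambda)v_*=O(\eps)$ in $L^2$. Hence
\begin{equation}
\dot\EE=-2\eps\EE+O(\eps^2\|w\|_1^2),\qquad
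\EE=\sum_\alpha\mu_\alpha|w_\alpha|^2+O(\eps\|w\|_1^2).
\label{Edot}
\end{equation}
This controls all modes except the finitely many with $\mu_\alpha\le0$.

For those modes, put $\eta_w=\eps+\|w\|_1$. Equation~\eqref{weq} gives
\[
\dot w_\alpha=-i\mu_\alpha w_\alpha+\eps\sum_\gamma\big(B_{\alpha\gamma}w_\gamma+B'_{\alpha\gamma}w_\gamma^*\big)+O(\eps\eta_w\|w\|_1),
\]
with square-summable coefficients independent of $\eps$. Define
\[
y_\alpha=w_\alpha+\eps{\sum_\gamma}'\left[\frac{B_{\alpha\gamma}w_\gamma}{i(\mu_\gamma-\mu_\alpha)}-\frac{B'_{\alpha\gamma}w_\gamma^*}{i(\mu_\gamma+\mu_\alpha)}\right],
\]
where terms with zero denominator are omitted. The other denominators are bounded away from zero, because $\mu_\gamma\to\infty$ and there are finitely many $\alpha$. Also $\dot w+i\LL_0w=O(\eps\|w\|_1)$ in $L^2$. Therefore only the resonant terms remain in $\dot y_\alpha$, with the same error.

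By Step 3, these terms are simple. For $\alpha\ne\s,\id$, they reduce to $\eps B_{\alpha\alpha}y_\alpha$ with $\mathrm{Re}\,B_{\alpha\alpha}=-1$. For $(y_\s,y_\id)\in\mathbb R\times\mathbb C$, they are $\eps$ times the linearization of Eq.~\eqref{two} transverse to $\CC$. There is thus a positive definite quadratic form $Q(y)$ and a constant $0<\lambda\le1$ such that
\[
\dot Q\le-2\lambda\eps Q+C\eps\eta_w\|w\|_1^2 .
\]
Choose $K_0$ so large that $\EE+\lambda K_0Q\ge c\|w\|_1^2$. Then $W=\EE+K_0Q$ is comparable to $\|w\|_1^2$, and
\[
\dot W\le-2\eps(\EE+\lambda K_0Q)+C\eps\eta_w\|w\|_1^2\le-c\eps\|w\|_1^2
\]
whenever $\eta_w$ is below a constant independent of $\eps$. So $w$ decays exponentially. Then $\xi$ does too, and $\vartheta-\Omega t$ converges.

\medskip\noindent
\emph{Step 5. The symmetric state attracts only a negligible set.}
Repeat Step 4 around $u_0$, with $\Omega=\Omega_0$ and $\xi=0$. The signal-idler block now has two stable and two unstable real directions. We obtain a form $Q_+$ on the unstable directions and a form $Q_-$ on all the other $y_\alpha$. Up to the same errors, $\dot Q_+\ge2\lambda\eps Q_+$ and $\dot Q_-\le-2\lambda\eps Q_-$. For large $K_0$, the function $V=\EE+K_0(Q_--Q_+)$ then satisfies
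\begin{equation}
\dot V\le-c\eps\|w\|_1^2,\qquad |V|\le C\|w\|_1^2
\label{cone}
\end{equation}
in a neighborhood of $u_0$ whose size is independent of $\eps$.

If $V$ is ever negative, $|V|$ grows exponentially and the solution leaves this neighborhood. A solution that stays has $V\ge0$, so $V$ and $\int_t^\infty\|w\|_1^2\,dt$ decay exponentially. The function $\EE+K_0(Q_-+Q_+)$ is comparable to $\|w\|_1^2$ and has derivative $O(\eps\|w\|_1^2)$. Hence $\|w\|_1\le\mathrm{const}\cdot e^{-c\eps t}$. Together with Steps 2 and 4, this proves (ii). Step 4 and continuity of the flow also show that the basin of the rotating state is open.

To prove density, we first improve the convergence to $u_0$. Duhamel's formula bounds $e+\|u\|_{H^2}$ by a function $\Theta$ with $\dot\Theta\le C\eps(1+\|w\|_\infty^2)\Theta$. The Brezis-Gallou\"et inequality~\cite{BG},
\[
\|w\|_\infty^2\le C\|w\|_1^2\ln\big(e+\|w\|_{H^2}/\|w\|_1\big),
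\]
then gives $d\ln\Theta/dt\le C\eps(1+\|w\|_1^2\ln\Theta)$. Since $\|w\|_1$ decays exponentially, $\ln\Theta\le C\eps t+\mathrm{const}$. By interpolation, $w\to0$ in $H^{1+\varsigma}$ for some $\varsigma>0$ independent of the solution.

Now take two solutions that stay within a small $\eta$ of $u_0$ in $H^{1+\varsigma}$ for all $t\ge0$. Functions in this space are bounded multipliers of $H^1$. The difference $\delta w$ therefore obeys the linearized equation, up to an error $O(\eps\eta\|\delta w\|_1)$ in $H^1_0$. The estimates leading to Eq.~\eqref{cone} apply to the quadratic part $V_2$ of $V$, evaluated on $\delta w$. Since $\delta w$ is bounded, they give $V_2(\delta w(0))\ge0$. But $V_2$ is negative along the unstable directions. The initial states of such solutions thus form a set with empty interior in $\DD$. This set is also closed.

Its preimages under the flow at integer times are nowhere dense, because the flow maps are homeomorphisms. They cover the basin of $u_0$. Baire's theorem proves (iii). \hfill$\square$

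\medskip
The rotational symmetry of the pump need not be exact. The following tolerance does not shrink with the linewidth.

\begin{proposition}\label{disorder}
Under the assumptions of Theorem~\ref{main}, for every $\eta>0$ there is $d>0$ with the following property. Add to $(S,0)$ any static spinor field of $L^2$ norm less than $d$, and change $f$ accordingly. If $\eps<d$, every solution that starts within $d$ of $\CC$ stays within $\eta$ of $\CC$ for all time.
\end{proposition}

\begin{proof}
We may assume that $\eta$ is less than the distance from $\CC$ to $0$. Take counterexamples with $d_j\to0$, and let $t_j$ be their first exit times. The corresponding $f_j$ converge to $f$ in $H^2$, so the averaging of Step 1 gives the same limit equation. Equation~\eqref{kinetic} gives $\langle u_j,\LL u_j\rangle\to0$ on $[0,t_j]$.

If $\eps_jt_j$ is bounded along a subsequence, the limit starts on $\CC$ and stays on it. Otherwise, move the origin of time to $t_j$. The limit then remains within $\eta$ of $\CC$ for $\tau\le0$, and so lies on $\CC$ by Lemma~\ref{slow}(c). In both cases the convergence at the exit time is strong, as in Step 2. This contradicts the exit distance $\eta$.
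\end{proof}

\section{Experimental signatures}

By Theorem~\ref{main}(i), the emission consists of lines at frequencies $\delta+jm\Omega$, with integer $j$. The line $j$ has winding $jm$ in $\sigma_+$ and $jm-2$ in $\sigma_-$. These values are exact at finite $\eps$. The signal line $j=1$ lies approximately $\nu$ below the laser, and its $\sigma_-$ part is a pure vortex of charge $M$. After spectral filtering its profile is stationary, so a time-integrated interferogram gives both the charge and its sign. Reflecting the plane and exchanging the polarizations leaves Eq.~\eqref{GPE} invariant. A $\sigma_-$ pump therefore gives charge $-M$ in the $\sigma_+$ emission.

The idler has the same population as the signal to leading order, as required by Eq.~\eqref{balance}. The ratio of each to the pump population tends to $I_*/\|f\|^2$, so the conversion stays finite as $\eps\to0$.

For weak SOC, a polarizer alone isolates the vortex. With the pump~\eqref{dark}, the $\sigma_-$ field consists to leading order of the two terms in Eq.~\eqref{pair}. The fraction outside charge $M$, and the angular momentum per particle, are
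\begin{equation}
\varpi=\frac{\|b_\id\|^2}{\|a_\s\|^2+\|b_\id\|^2},\qquad
\frac{L_-}{N_-}=M-(2M+4)\varpi ,
\end{equation}
up to $O(\eps)$. By Eq.~\eqref{purity}, $\varpi=O(\beta(M+1))$ when this product is small. The whole $\sigma_-$ component can thus be made arbitrarily close to a vortex of charge $M$.

The charge is asymptotically the largest allowed at the signal energy. Any mode whose heavy-branch wave vector is $k=q/R$ satisfies $\min(|l|,|l-2|)\le kR$, by the centrifugal bound. For the signal, Lemma~\ref{lowest} gives $z_{M,1}<kR<z_{M+2,1}$, so $M/kR\to1$ at large $M$.

To indicate the scales, take the mass $5\times10^{-5}m_0$ and the lifetime 300~ps used in Ref.~\cite{KMSN}, with $R=10~\mu$m. The energy unit is $7.6~\mu$eV and $\eps\approx0.14$. For $M=10$ and small $\beta$, the laser lies about 1.9~meV above the band bottom, and the sidebands are about 0.26~meV from it. We have not shown that this particular $\eps$ is below $\eps_0$.

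\section{Conclusions}

The charge is selected by one resonance, $2\delta=E_\s+E_\id$, and Lemma~\ref{indep} excludes all competing ones. Non-resonant spectra are known for the Laplacian on generic domains~\cite{PS}. Here the domain must remain a disk, and the SOC strength is the only parameter available.

The conversion of pump polaritons into a cross-polarized pair comes from Ref.~\cite{KMSN}. Our result replaces the numerically observed excess of vortices in a turbulent gas by a prescribed charge with proved selection and stability. Pair generation between discrete modes of a pillar was proposed in Ref.~\cite{Luk}, where the SOC was found to be unimportant for the states studied. In our state it separates the two circulations in frequency, and in polarization when $\beta M$ is small. Unlike in Ref.~\cite{Hamp}, the sense of rotation does not depend on the initial fluctuation. Unlike in Refs.~\cite{Zambon,Real,Osipov}, the charge is arbitrary.

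The theorem has limits. It is a mean-field result for a hard wall. The bound $\eps_0$ is not explicit and depends on $M$, $\beta$, the pump and $\rho$. We do not decide whether a particular number $\beta$ is regular, although every interval contains regular values. The theorem does not describe the strongly interacting turbulent regime simulated in Ref.~\cite{KMSN}, to which only the balance law~\eqref{balance} applies.

In summary, a spectrally resolved pillar with TE-TM SOC, driven by a beam without orbital angular momentum, evolves from generic initial states of bounded energy to a stable vortex whose charge is chosen by the laser frequency.

\end{document}
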